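\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,theorem}

\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\newcommand{\prf}{\noindent\emph{Proof.\ }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\erem}{\hfill$\Box$}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Cocycle Twists, Amenable Traces and Finite Dimensional Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
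We show that Kirchberg's factorization property of a unimodular discrete quantum group is not
preserved by unitary $2$-cocycle twisting, and hence is not a monoidal invariant.

In fact a twist can destroy every finite dimensional approximation of this kind. We construct
finitely generated CQG algebras $A_z$, $z\in\T$, of Kac type which are all twists of each other. If
$z$ is a root of unity, the finite dimensional $*$-representations of $A_z$ separate points and the
Haar state is an amenable trace. For every other $z$, the counit is the only irreducible finite
dimensional representation of $A_z$ and also its only amenable trace.

All the $A_z$ are hyperlinear. Whether hyperlinearity is a monoidal invariant is not decided here.
\end{abstract}

\section{Introduction and related work}
\subsection{Our approach}
A CQG algebra is a Hopf $*$-algebra $A$ spanned by the entries of its finite dimensional unitary
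corepresentations. We think of it as the group algebra of a discrete quantum group. That quantum
group is unimodular when $A$ is of Kac type, i.e.\ when the Haar state $h$ is a trace. The usual
approximation properties of groups make sense in this setting. One says that $A$ is {\it residually
finite dimensional} (RFD) if its finite dimensional $*$-representations separate points. It has the
{\it factorization property} if $h$ is an amenable trace on the universal $C^*$-algebra $C^*(A)$. It
is {\it hyperlinear} if the tracial von Neumann algebra of $(A,h)$ embeds into an ultrapower of the
hyperfinite II$_1$ factor. Each of these properties implies the next, cf.\ \cite{BBCW}.

A standard way of proving something about a quantum group is to transport it from a monoidally
equivalent one. The equivalences that preserve dimensions are the unitary $2$-cocycle twists
\cite{BDV}, which change the product of $A$ and keep the coalgebra. So one would like to know how
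much finite dimensional approximability survives a twist. We show that, as far as finite dimensional
representations and amenable traces are concerned, none of it need survive. Our main result, Theorem
\ref{t-main}, gives a circle of mutually twist equivalent, finitely generated CQG algebras $A_z$ of
Kac type which behave as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & $z$ a root of unity & $z$ not a root of unity \\ \hline
finite dimensional representations & separate points & multiples of $\ve$ only \\
amenable traces & include $h$ & $\ve$ only \\
hyperlinear & yes & yes
\end{tabular}
\end{center}
In the language of \cite{soltan}, a discrete quantum group that embeds into its Bohr
compactification can thus be monoidally equivalent to one with the same dimensions and trivial Bohr
compactification.

The construction has two steps. Twisting a group algebra $\C[Q]$ by a cocycle $\om\in Z^2(Q,\T)$ has
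no effect, because $\om$ enters once from the left and once, inverted, from the right. We first
prevent this cancellation by letting a flip act on $Q\times Q$. The result is a CQG algebra
\[ W^\om=\C[Q\times Q]\ \oplus\ \big(\C_\om[Q]\otimes\C_{\ol\om}[Q]\big), \]
in which the element $a=(1,-1)$ is grouplike. If the twisted group algebra $\C_\om[Q]$ has no finite
dimensional representations, then $a$ acts trivially in all finite dimensional representations of
$W^\om$. The first summand still has many representations, but under a mild hypothesis on $Q$ they
are all detected by a second grouplike involution $b$. In the second step we amalgamate two copies
of $W^\om$ so that the $a$ of either copy becomes the $b$ of the other. Each copy then removes the
remaining representations of the other one. Property (T) for $Q$ extends this argument from
representations to amenable traces.

\subsection{Related work}
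Residual finite dimensionality and hyperlinearity of the free quantum groups were studied in
\cite{chir,BCV,BCF}. The factorization property was investigated in \cite{BBCW}, where it is derived
from residual finiteness and where Kirchberg's converse \cite{kirch} for groups with property (T) is
extended to quantum groups. The closest result on our question is a positive one: in \cite{BEHY},
such approximation properties are transferred along particular twists between quantum automorphism
groups. In the negative direction, De Commer \cite{DC} showed that a twist of a compact quantum group
which is not of Kac type can fail to be compact.

That the RFD property alone can be lost is easy to see, and we do not claim this as new. For
instance, let a dense free subgroup $\Lambda\subset SO(3)$ act on $SO(3)$ by conjugation. The crossed
product $\mathrm{Pol}(SO(3))\rtimes\Lambda$ of \cite{wang2} is a twist of the tensor product and is
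not RFD. However, it keeps all the finite dimensional representations of $\Lambda$. To our knowledge,
it was not known whether the factorization property can be lost, nor whether all non-trivial finite
dimensional representations of an RFD algebra can.

Several of our tools are borrowed. Twisting systems are a concrete form of Bichon's cogroupoids
\cite{bichon}. Twisting a semidirect product by a cocycle that is not invariant is a familiar source
of finite quantum groups, cf.\ \cite{nik}. Amalgamated free products of compact quantum groups go
back to Wang \cite{wang1}, and the idea of gluing pieces that kill each other's finite quotients is
Higman's \cite{higman}. Cocycles and central extensions of groups with (relative) property (T) were
exploited in \cite{NPS,thom}, in the latter paper to produce hyperlinear groups without the
factorization property.

\section{From Group Cocycles to Twists of Quantum Groups}
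\subsection{Twisting Systems}
We refer to \cite{NT} for compact quantum groups. Algebras and their modules are unital, and we
write $\D(x)=x_{(1)}\otimes x_{(2)}$. A matrix $u$ over a coalgebra is called multiplicative if
$\D(u_{rs})=\sum_m u_{rm}\otimes u_{ms}$.

A unitary $2$-cocycle on a CQG algebra $A$ is a bilinear form $\sigma$ with
$\sigma(1,\cdot)=\sigma(\cdot,1)=\ve$ and
\[ \sigma(x_{(1)},y_{(1)})\,\sigma(x_{(2)}y_{(2)},w)=
   \sigma(y_{(1)},w_{(1)})\,\sigma(x,y_{(2)}w_{(2)}), \]
such that the scalar matrix $\sigma(u,v)=(\sigma(u_{rs},v_{r's'}))_{rr',ss'}$ is unitary for all
unitary corepresentations $u,v$. The twist $A^\sigma$ is the coalgebra $A$ with the product
\begin{equation}\label{e-twist}
 x\cdot y=\sigma(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,\sigma^{-1}(x_{(3)},y_{(3)})
\end{equation}
and with the involution for which the unitary corepresentations of $A$ remain unitary. The
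corepresentation categories of $A$ and $A^\sigma$ are unitarily monoidally equivalent, cf.\
\cite{BDV}. It is inconvenient to write down $\sigma$ on an amalgamated free product, so we will
produce it indirectly.

\begin{defin}\label{d-system}
A twisting system on a non-zero coalgebra $A$, indexed by a set $I$, is a family of $*$-algebra
structures $A^{ij}$, $i,j\in I$, on the vector space $A$, all with the same unit, such that:
\begin{enumerate}
\item $\D:A^{ik}\to A^{ij}\otimes A^{jk}$ is a unital $*$-homomorphism for all $i,j,k\in I$.
\item $A$ is spanned by the entries of multiplicative matrices that are unitary over every $A^{ij}$.
\end{enumerate}
\end{defin}

\begin{prop}\label{p-system}
In a twisting system every $A^{ii}$ is a CQG algebra, and $A^{jj}$ is a twist of $A^{ii}$ by a
unitary $2$-cocycle for all $i,j\in I$.
\end{prop}

\prf Write $\cdot_{ij}$ for the product of $A^{ij}$. A multiplicative matrix $u$ satisfies
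$\ve(u)u=u$, so $\ve(u)=1$ if $u$ is invertible. We apply this to the matrices in condition 2 and to
their tensor products over $A^{ii}$, and find that $\ve$ is a character of $A^{ii}$. The entries of
each such matrix span a subcoalgebra, and since the matrix is invertible, the inclusion of this
subcoalgebra into $A^{ii}$ is convolution invertible. The inverses agree on intersections and
combine to an antipode. Thus $A^{ii}$ is a CQG algebra. Every unitary corepresentation of $A^{ii}$
is unitarily equivalent to a direct sum of summands of the matrices in condition 2. Hence it is
unitary over every $A^{kl}$.

Put $\sigma^{ij}(x,y)=\ve(x\cdot_{ij}y)$. Using condition 1 twice and applying
$\ve\otimes\id\otimes\ve$, we get
\begin{equation}\label{e-products}
 x\cdot_{il}y=\sigma^{ij}(x_{(1)},y_{(1)})\ (x_{(2)}\cdot_{jk}y_{(2)})\
 \sigma^{kl}(x_{(3)},y_{(3)})
\end{equation}
for all $i,j,k,l$. Since $\sigma^{ii}=\ve\otimes\ve$, the form $\sigma=\sigma^{ji}$ has the
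convolution inverse $\sigma^{ij}$. Therefore $\cdot_{jj}$ arises from $\cdot_{ii}$ by
(\ref{e-twist}). Another case of (\ref{e-products}) reads
\[ x\cdot_{ji}y=\sigma(x_{(1)},y_{(1)})\,x_{(2)}\cdot_{ii}y_{(2)}. \]
Applying $\ve$ to the associative law for $\cdot_{ji}$ now gives the cocycle identity, and $\sigma$
is normalized because the unit is common.

Finally, let $u,v$ be unitary corepresentations of $A^{ii}$. Then
$u_{13}\cdot_{ji}v_{23}=\sigma(u,v)\,(u_{13}\cdot_{ii}v_{23})$. The left hand side is a product of
unitaries over $A^{ji}$. The bracket is a unitary corepresentation of $A^{ii}$, so it is unitary
over $A^{ji}$ as well. Hence $\sigma(u,v)$ is unitary.
\qed

\subsection{Construction of the Vertex Algebra}
Let $Q$ be a group with identity $e$ and let $I$ be a set of normalized $2$-cocycles
$Q\times Q\to\T$. For $\om\in I$, the twisted group algebra $\C_\om[Q]$ has a basis of unitaries
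$v_q$ with $v_qv_r=\om(q,r)v_{qr}$.

Put $\Gamma=Q\times Q$, with identity again denoted by $e$. Let $K=\{1,\kappa\}$ be the group of
automorphisms of $\Gamma$ generated by the flip $\kappa$. We regard every $\om\in I$ as a cocycle on
$\Gamma$ by means of the {\it first} coordinate. Let $W$ be the coalgebra with basis $x_{\gamma,k}$,
where $\gamma\in\Gamma$ and $k\in K$, and with
\[ \D(x_{\gamma,k})=\sum_{k_1k_2=k}x_{\gamma,k_1}\otimes x_{k_1\gamma,k_2},\qquad
   \ve(x_{\gamma,k})=\delta_{k,1}. \]
For $\om,\om'\in I$ we define a product on $W$ by
\begin{equation}\label{e-W}
 x_{\gamma,k}\,x_{\gamma',k'}=\delta_{k,k'}\ \om(\gamma,\gamma')\,\ol{\om'(k\gamma,k\gamma')}\
 x_{\gamma\gamma',k}.
\end{equation}
This makes $W$ a direct sum of two twisted group algebras of $\Gamma$, with units $p_k=x_{e,k}$. We
give both summands their usual involution and call the resulting $*$-algebra $W^{\om,\om'}$. In
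particular
\begin{equation}\label{e-diag}
 W^\om:=W^{\om,\om}=\C[Q\times Q]\ \oplus\ \big(\C_\om[Q]\otimes\C_{\ol\om}[Q]\big).
\end{equation}

\begin{lem}\label{l-W}
The $W^{\om,\om'}$ form a twisting system on $W$.
\end{lem}

\prf Consider $\D:W^{\om,\om''}\to W^{\om,\om'}\otimes W^{\om',\om''}$. In the product
$\D(x_{\gamma,k})\D(x_{\gamma',k'})$ only terms with the same pair $(k_1,k_2)$ in both factors
contribute. This forces $k=k'$, and each such term has the coefficient
\[ \om(\gamma,\gamma')\,\ol{\om'(k_1\gamma,k_1\gamma')}\cdot
   \om'(k_1\gamma,k_1\gamma')\,\ol{\om''(k\gamma,k\gamma')}
   =\om(\gamma,\gamma')\,\ol{\om''(k\gamma,k\gamma')}. \]
So $\D$ is multiplicative, and it is clearly unital. The element $\D(x_{\gamma,k})$ is a unitary in
the corner given by the projection $\D(p_k)$. Its inverse in that corner is $\D(x_{\gamma,k}^*)$,
hence $\D$ preserves the involution. The matrices
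\[ u^\gamma=\begin{pmatrix} x_{\gamma,1} & x_{\gamma,\kappa}\\
   x_{\kappa\gamma,\kappa} & x_{\kappa\gamma,1}\end{pmatrix},\qquad\gamma\in\Gamma, \]
are multiplicative and their entries span $W$. Over one summand of $W^{\om,\om'}$ the matrix
$u^\gamma$ is diagonal with unitary entries, and over the other it is antidiagonal with unitary
entries. Thus it is unitary.
\qed

\subsection{The Crosswise Amalgam}\label{ss-amalgam}
From now on we assume that $t\in Q$ is an element of order two such that
\begin{equation}\label{e-t}
 \om(t,q)=\om(q,t)=1\qquad\text{for all } q\in Q,\ \om\in I.
\end{equation}
Put $s=(t,t)\in\Gamma$, which is fixed by $\kappa$, and
\[ a=p_1-p_\kappa,\qquad b=x_{s,1}+x_{s,\kappa}. \]
Let $F$ be the span of the $x_{\gamma,k}$ with $\gamma\in\{e,s\}$, and let $W^\circ$ be the span of
the remaining basis vectors.

\begin{lem}\label{l-F}
The elements $a,b$ are grouplike, and in every $W^{\om,\om'}$ they are commuting selfadjoint
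unitaries which generate $F\cong\C[\Z_2\times\Z_2]$. The decomposition $W=F\oplus W^\circ$ is one of
coalgebras and of $F$-bimodules, and the bimodule structure does not depend on $\om,\om'$.
\end{lem}

\prf The statements about $\D$ hold because $K$ fixes $e$ and $s$. The element $a$ is central and
multiplies $x_{\gamma,k}$ by the sign of $k$. By (\ref{e-W}) and (\ref{e-t}) we have
$b\,x_{\gamma,k}=x_{s\gamma,k}$ and $x_{\gamma,k}\,b=x_{\gamma s,k}$ in every $W^{\om,\om'}$. The
remaining claims follow.
\qed

Take two copies $W_1,W_2$ of $W$, with distinguished elements $a_1,b_1$ and $a_2,b_2$. We identify
the two copies of $F$ by
\begin{equation}\label{e-cross}
 a_1=b_2,\qquad b_1=a_2,
\end{equation}
and form the amalgamated free products of $*$-algebras
\[ A^{\om,\om'}=W_1^{\om,\om'}*_F W_2^{\om,\om'},\qquad A^\om=A^{\om,\om}. \]

\begin{prop}\label{p-A}
The $A^{\om,\om'}$ form a twisting system on a single coalgebra $A$. Consequently the $A^\om$,
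$\om\in I$, are CQG algebras, any two of which are unitary $2$-cocycle twists of each other. They are
finitely generated if $Q$ is.
\end{prop}

\prf Since $F$ has a bimodule complement in both factors, the normal form for amalgamated free
products \cite{cohn} applies. It says that multiplication identifies $A^{\om,\om'}$ with
\begin{equation}\label{e-normal}
 A=F\ \oplus\ \bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}
 W_{i_1}^\circ\otimes_F\cdots\otimes_F W_{i_n}^\circ .
\end{equation}
By Lemma \ref{l-F} this space does not depend on $\om,\om'$.

The coproducts of $W_1$ and $W_2$ agree on $F$, because $a$ and $b$ are grouplike. So they extend to
a unital $*$-homomorphism $\D:A^{\om,\om''}\to A^{\om,\om'}\otimes A^{\om',\om''}$. On a reduced word
it is given by
\[ \D(w^1\cdots w^n)=w^1_{(1)}\cdots w^n_{(1)}\otimes w^1_{(2)}\cdots w^n_{(2)} . \]
As $W^\circ$ is a subcoalgebra, both legs on the right are again reduced words. Hence $\D$, viewed
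as a map $A\to A\otimes A$, is independent of the cocycles. Taking all cocycles equal, we see that it
is coassociative and that the free product of the two counits is a counit for it.

The entries of the $u^\gamma$ with $\gamma\in\{e,s\}$ span $F$. The other summands of
(\ref{e-normal}) are spanned by the entries of tensor products of matrices $u^\gamma$,
$\gamma\notin\{e,s\}$, taken alternately from $W_1$ and $W_2$. These entries are reduced words, so
such a tensor product is the same matrix over $A$ for all $\om,\om'$. It is multiplicative, and it is
unitary over each $A^{\om,\om'}$ by Lemma \ref{l-W}. Now Proposition \ref{p-system} applies. The last
assertion is clear from (\ref{e-diag}).
\qed

\section{On Representations, Amenable Traces and Twists}
\subsection{From Finite Quotients to the Factorization Property}
Let $C^*(A)\subset B(\mathcal H)$ be the universal representation of the universal $C^*$-algebra of
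a CQG algebra $A$. A tracial state $\tau$ is {\it amenable} if it extends to a state $\varphi$ on
$B(\mathcal H)$ with $\varphi(xT)=\varphi(Tx)$ for all $x\in C^*(A)$ and $T\in B(\mathcal H)$. The
amenable traces form a weak$^*$ closed convex set which contains the normalized traces of all finite
dimensional $*$-representations, cf.\ \cite[Chapter 6]{BO}.

The next lemma is essentially contained in \cite{BBCW}. We include a proof because we need the
approximation statement in this form.

\begin{lem}\label{l-FP}
If a CQG algebra $A$ is RFD, then $h$ is a pointwise limit of normalized traces of finite dimensional
$*$-representations. In particular $h$ is an amenable trace.
\end{lem}

\prf Fix finitely many non-trivial irreducible unitary corepresentations. Choose a $*$-representation
$\pi:A\to M_d(\C)$ which is injective on the span of $1$ and their entries, and put
$\psi=\tr\circ\pi$. The convolution powers $\psi^{*n}$ and their Ces\`aro means are normalized traces
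of finite dimensional $*$-representations. For $u$ in our list we have $\psi^{*n}(u)=\psi(u)^n$, and
$\psi(u)$ is a contraction.

Suppose that $\psi(u)\xi=\xi$. The unitary $U=(\id\otimes\pi)(u)$ acts on
$\C^{\dim u}\otimes L^2(M_d(\C),\tr)$ and satisfies
$\langle U(\xi\otimes1),\xi\otimes1\rangle=\|\xi\|^2$. So $U$ fixes $\xi\otimes1$, which means
$\sum_m\pi(u_{rm})\xi_m=\xi_r1$ for all $r$. The entries of $u$ together with $1$ are linearly
independent, so $\xi=0$. Therefore the Ces\`aro means of $\psi(u)^n$ converge to $0=h(u)$.
\qed

\begin{prop}\label{p-RFD}
Assume that $Q$ has a decreasing sequence of normal subgroups $N_n$ of finite index with trivial
intersection, such that $\om$ is inflated from $Q/N_n$ for every $n$. Then $A^\om$ is RFD.
\end{prop}

\prf We may assume that $t\notin N_n$ for all $n$. Performing our construction with $Q/N_n$ in place
of $Q$, we obtain $*$-algebras $W_{(n)}$ and $A_{(n)}$ and surjective $*$-homomorphisms
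$A^\om\to A_{(n)}$.

Let $0\ne x\in A^\om$. There is a finite set $\Sigma\subset\Gamma\setminus\{e,s\}$, stable under left
and right multiplication by $s$, such that all letters in the normal form (\ref{e-normal}) of $x$ lie
in the two copies of the $F$-bimodule
$V=\mathrm{span}\{x_{\gamma,k}\ |\ \gamma\in\Sigma,\ k\in K\}$. For large $n$ the set
$\Sigma\cup\{e,s\}$ injects into $(Q/N_n)^2$, and then $V$ injects into $W_{(n)}^\circ$. Since $F$ is
semisimple, tensor products over $F$ of injective maps are injective. Hence $x$ has non-zero image in
$A_{(n)}$.

It remains to show that $A_{(n)}$ is RFD. It is a CQG algebra, so it embeds into its universal
$C^*$-algebra. The latter is the full amalgamated free product of two finite dimensional
$C^*$-algebras over $F$. By \cite[Theorem 4.2]{ADEL}, such a $C^*$-algebra has a separating family of
finite dimensional representations if the two factors carry faithful tracial states which agree on
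$F$. The formula $x_{\gamma,k}\mapsto\frac12\delta_{\gamma,e}$ defines a faithful tracial state on
$W_{(n)}$. It vanishes on $a$, $b$ and $ab$, so it is compatible with (\ref{e-cross}).
\qed

\subsection{From Obstructed Cocycles to Trivial Representations}
In this subsection we assume that $Q$ is perfect and that $Q$ is the normal closure of $t$.

\begin{lem}\label{l-collapse}
Let $\pi:A^\om\to B$ be a homomorphism of algebras with $\pi(a_1)=\pi(a_2)=1$. Then
$\pi(x)=\ve(x)1$ for all $x\in A^\om$.
\end{lem}

\prf We first note that $\Gamma$ is the normal closure of $s=(t,t)$. This closure contains
$([t,q],e)$ for every $q\in Q$. Modulo the normal subgroup generated by the $[t,q]$, the element $t$
is central in $Q$ and therefore generates the quotient. As $Q$ is perfect, the quotient is trivial.
So the closure contains $Q\times\{e\}$, and by symmetry it is all of $\Gamma$.

Now restrict $\pi$ to $W_1^\om$. The equation $\pi(a_1)=1$ means $\pi(p_\kappa)=0$, so $\pi$ vanishes
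on all $x_{\gamma,\kappa}$. By (\ref{e-diag}), $\gamma\mapsto\pi(x_{\gamma,1})$ is then a homomorphism
from $\Gamma$ to the group of units of $B$. It sends $s$ to $\pi(b_1)=\pi(a_2)=1$, and so it is
trivial. Thus $\pi=\ve(\cdot)1$ on $W_1^\om$. The same argument applies to $W_2^\om$, and these two
subalgebras generate $A^\om$.
\qed

\begin{prop}\label{p-collapse}
Assume that $\C_\om[Q]$ has no non-zero finite dimensional module. Then:
\begin{enumerate}
\item $A^\om$ acts through $\ve$ on each of its finite dimensional modules.
\item If $Q$ has property (T), then $\ve$ is the only amenable trace on $C^*(A^\om)$.
\end{enumerate}
\end{prop}

\prf Let $i\in\{1,2\}$ and $p=(1-a_i)/2$. The elements $v_q=x_{(q,e),\kappa}$ of $W_i^\om$ span a
copy of $\C_\om[Q]$ with unit $p$.

1. If $M$ is a finite dimensional module, then $pM$ is a module over $\C_\om[Q]$ and hence is zero.
So $a_1$ and $a_2$ act as the identity, and Lemma \ref{l-collapse} applies.

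2. Let $\tau$ be an amenable trace with extension $\varphi$, and suppose that $\tau(p)>0$. Then
$\tau(p)^{-1}\varphi$ is a state on $B(p\mathcal H)$ which is invariant under conjugation by the group
$\{\lambda v_q\ |\ \lambda\in\T,\ q\in Q\}$. By \cite[Theorem 5.1]{bekka}, the existence of such a
state implies that the conjugation action on the Hilbert--Schmidt operators on $p\mathcal H$ has
almost invariant unit vectors. Scalars act trivially by conjugation, so this action is a unitary
representation of $Q$. Property (T) yields a non-zero Hilbert--Schmidt operator $T$ which commutes
with all $v_q$. An eigenspace of $T^*T$ for a positive eigenvalue is then a non-zero finite
dimensional $\C_\om[Q]$-module, contrary to our assumption.

Hence $\tau(p)=0$ for $i=1,2$. Because $\tau$ is a trace, its GNS representation annihilates both
projections. Lemma \ref{l-collapse}, applied to this representation, gives $\tau=\ve$.
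\qed

\subsection{Main Result}
It remains to find a group with cocycles of both kinds. Let $SL_3(\Z)$ act on $L=\Z^3\oplus\Z^3$ by
$g(x,y)=(gx,(g^{T})^{-1}y)$, and put
\[ Q=L\rtimes SL_3(\Z),\qquad
   t=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}\in SL_3(\Z)\subset Q. \]
The bilinear form $\beta((x,y),(x',y'))=x\cdot y'$ on $L$ is invariant under $SL_3(\Z)$. Therefore
\[ \om_z\big((l,g),(l',g')\big)=z^{\beta(l,gl')} \]
is a normalized $2$-cocycle on $Q$ for every $z\in\T$. It satisfies (\ref{e-t}), since the
$L$-component of $t$ is zero.

\begin{lem}\label{l-Q}
\begin{enumerate}
\item $Q$ is finitely generated and perfect, has property (T), and is the normal closure of $t$.
\item If $z$ is a root of unity, then $\om_z$ satisfies the hypothesis of Proposition \ref{p-RFD}.
\item Otherwise $\C_{\om_z}[Q]$ has no non-zero finite dimensional module.
\end{enumerate}
\end{lem}

\prf 1. The group $SL_3(\Z)$ is generated by the elementary matrices $e_{ij}$, each of which is
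conjugate to $e_{13}^{\pm1}$. The group $L$ is generated by the elements $gl-l$. So $Q$ is finitely
generated and is the normal closure of $e_{13}=[e_{12},e_{23}]$. In particular it is perfect. We have
$te_{13}t^{-1}=e_{23}^{-1}$. Modulo the normal closure of $t$ this gives
$e_{13}=[e_{12},e_{13}^{-1}]=1$, so that closure is $Q$.

The group $\Z^3\rtimes SL_3(\Z)$ has property (T), cf.\ \cite[Chapter 1]{BHV}. As a set,
$Q=Q_1Q_2$ for two subgroups $Q_1,Q_2$ isomorphic to it. A unit vector which is sufficiently almost
invariant for $Q$ is close to a $Q_1$-invariant vector and to a $Q_2$-invariant vector. It is
therefore moved by at most $1/2$ by every element of $Q$. The vector of minimal norm in the closed
convex hull of its orbit is then non-zero and invariant.

2. If $z^m=1$, let $N_n$ be the kernel of reduction modulo $m\cdot n!$.

3. Let $f\in\Z^3$ be a standard basis vector, $l=(f,0)$ and $l'=(0,f)$. Then
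$v_lv_{l'}=z\,v_{l'}v_l$. Taking determinants on a module of finite dimension $d$ gives $z^d=1$,
whence $d=0$.
\qed

We apply Subsection \ref{ss-amalgam} with $I=\{\om_z\ |\ z\in\T\}$ and write $A_z=A^{\om_z}$.

\begin{thm}\label{t-main}
The $A_z$, $z\in\T$, are infinite dimensional, finitely generated CQG algebras of Kac type with the
following properties.
\begin{enumerate}
\item Any two of them are unitary $2$-cocycle twists of each other. In particular their
corepresentation categories are unitarily monoidally equivalent, with the same dimensions.
\item If $z$ is a root of unity, then $A_z$ is RFD and has the factorization property.
\item If $z$ is not a root of unity, then every finite dimensional representation of $A_z$,
$*$-preserving or not, is a multiple of $\ve$, and $\ve$ is the only amenable trace on $C^*(A_z)$. In
particular $A_z$ does not have the factorization property.
\item Every $A_z$ is hyperlinear.
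\end{enumerate}
\end{thm}

\prf By (\ref{e-normal}), $A_z$ contains $W$ and is thus infinite dimensional. Finite generation and
statement 1 follow from Proposition \ref{p-A}. Statement 2 follows from Lemma \ref{l-Q}, Proposition
\ref{p-RFD} and Lemma \ref{l-FP}. Statement 3 follows from Lemma \ref{l-Q} and Proposition
\ref{p-collapse}, since $h(a_1)=0$ and hence $h\ne\ve$.

It remains to prove the Kac property and statement 4. The Haar state is determined by the coalgebra
and its unit, so it is the same functional $h$ on $A$ for all $z$. Consider a word in the generators
$x_{\gamma,k}$ of $W_1$ and $W_2$ and their adjoints, evaluated in $A_z$. It is brought into the normal
form (\ref{e-normal}) by finitely many applications of (\ref{e-W}), and the adjoint of a generator is
a power of $z$ times a generator. Hence the value of $h$ on the word is a Laurent polynomial in $z$.
In other words, the joint $*$-distribution of the generators depends continuously on $z$.

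The generators are partial isometries, so they are contractions in every $*$-representation. If $z$
is a root of unity, Lemma \ref{l-FP} therefore shows that their $*$-distribution is a pointwise limit
of $*$-distributions of contractive matrices with respect to normalized traces. The roots of unity are
dense in $\T$, so this holds for all $z$. It follows that $h$ is a trace on $A_z$ and that its von
Neumann algebra embeds into a tracial ultraproduct of matrix algebras.
\qed

\begin{rema}
The amalgam is needed only to remove the last representations. The factorization property is already
lost for the vertex algebras $W^{\om_z}$. They are RFD when $z$ is a root of unity, since the finite
dimensional quotients $W_{(n)}$ separate points. For other $z$, the proof of Proposition
\ref{p-collapse} shows that every amenable trace vanishes on $p_\kappa$, whereas $h(p_\kappa)=1/2$.
By (\ref{e-diag}) the counit is an isolated point in the spectrum of $C^*(W^{\om_z})$, which by
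\cite{KS} is equivalent to property (T). So the factorization property is not invariant under
twisting even among discrete quantum groups with property (T). \erem
\end{rema}

\subsection{Hyperlinearity vs.\ Group Cocycles}
Theorem \ref{t-main} leaves open whether hyperlinearity is invariant under twisting. The vertex
algebra shows that this question contains a problem about groups. Denote by $L_\om(Q)$ the twisted
group von Neumann algebra.

\begin{prop}
Let $Q$ be a countable hyperlinear group and $\om$ a normalized $2$-cocycle on $Q$. Then $W^\om$ is a
unitary $2$-cocycle twist of the hyperlinear CQG algebra $W^1$. It is hyperlinear if and only if
$L_\om(Q)$ embeds into an ultrapower of the hyperfinite II$_1$ factor.
\end{prop}

\prf Lemma \ref{l-W} and Proposition \ref{p-system} do not use (\ref{e-t}), so $W^\om$ is a twist of
$W^1$. The Haar state is $h(x_{\gamma,k})=\frac12\delta_{\gamma,e}$. By (\ref{e-diag}) the von Neumann
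algebra of $W^\om$ is therefore
\[ L(Q\times Q)\ \oplus\ \big(L_\om(Q)\,\ol\otimes\,L_\om(Q)^{\mathrm{op}}\big). \]
Embeddability passes to corners, subalgebras, opposite algebras, tensor products and direct sums. This
proves the equivalence, and the case $\om=1$ shows that $W^1$ is hyperlinear.
\qed

\begin{rema}
A single non-embeddable twisted von Neumann algebra of a hyperlinear group would thus show that none
of the three approximation properties is a monoidal invariant. The cocycles $\om_z$ cannot serve,
because they are limits of cocycles inflated from finite quotients. \erem
\end{rema}

\end{document}
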